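\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{The Variance of the GUE Index by Integration by Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Witte and Forrester used the fourth Painlev\'e equation to obtain a linear recurrence for the variance of the
number of positive eigenvalues of a GUE matrix, and so to evaluate this variance exactly. We show that the
recurrence, complete with its inhomogeneous term, is a single Taylor coefficient of an identity which comes from
two integrations by parts. Short, self-contained proofs of the summation, integral, hypergeometric and
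asymptotic formulae follow.
\end{abstract}

\maketitle

\section{Introduction}

Generating functions for eigenvalue counts in unitary ensembles are Hankel determinants, and for the classical
weights they obey nonlinear equations of Painlev\'e type. These equations govern the whole distribution. A variance
involves only the second order perturbation of the classical weight, so one may hope to compute it with much less.

We carry this out for the index $n_{+}$, the number of positive eigenvalues, in the $n\times n$ Gaussian unitary
ensemble (GUE). The eigenvalues have joint density proportional to
\[
 \prod_{j=1}^{n}e^{-\lambda_j^2}\prod_{1\leq j<k\leq n}(\lambda_j-\lambda_k)^2 .
\]
This density is even, so $2n_{+}-n=\sum_j\sgn\lambda_j$ is symmetrically distributed. The variance of the index is
therefore $\Delta_n=\langle(n_{+}-\tfrac12n)^2\rangle$, and it appears in the generating function as
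\begin{equation}\label{Z}
 Z_n(s):=\big\langle e^{s(2n_{+}-n)}\big\rangle=1+2\Delta_ns^2+O(s^4),\qquad s\to0 .
\end{equation}
We set $Z_0=1$ and $\Delta_0=0$. Heine's multiple integral formula for Hankel determinants (\S2.2 of \cite{Sz}) gives
\begin{equation}\label{Hankel}
 Z_n(s)=\frac{D_n(s)}{D_n(0)},\qquad
 D_n(s):=\det\Big[\int_{-\infty}^{\infty}\lambda^{j+k}w(\lambda)\,d\lambda\Big]_{0\leq j,k\leq n-1},\qquad
 w(\lambda):=e^{-\lambda^2+s\sgn\lambda},
\end{equation}
where $D_0=1$.

Majumdar, Nadal, Scardicchio and Vivo \cite{MNSV} started from this determinant and gave an exact formula for
$\Delta_n$, which they credit to Prellberg, along with its leading asymptotics. The variance can also be expressed
through half-line overlaps of Hermite functions, as is done for trapped fermions in \cite{GMST}. Our subject is the
main result of Witte and Forrester \cite{WF}. It states that $\Delta_n$ satisfies an explicit linear recurrence
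(Proposition \ref{P:rec} below), and hence is given by a single sum (Proposition \ref{P:sum}), by several integrals
(Propositions \ref{P:beta}--\ref{P:hyp}) and in terms of a ${}_4F_3$ function (Proposition \ref{P:4F3}).

Most of the work in \cite{WF} goes into the recurrence. There $Z_n$ is identified with a $\tau$-function of the fourth
Painlev\'e equation, and a quintic difference equation for the $\tau$-functions is differentiated four times. This
leaves the inhomogeneous term unknown, and it is then found by matching coefficients of six Laurent series in a
discrete Painlev\'e system. We replace all of this by the proofs of Propositions \ref{P:key} and \ref{P:rec}, each a
few lines long.

The identity in Proposition \ref{P:key} is not new. It is a combination of Eqs.~(18), (20) and (21) of Chen and
Pruessner \cite{CP}, who also integrate by parts, a method familiar from the work of Freud \cite{Fr}. Our observation
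is that its $s^2$ coefficient is already the full recurrence. In summing the recurrence, and in the use of the
function $J_x$ of Sections \ref{S:int} and \ref{S:asy}, we follow \cite{WF}, but we prove the sums and integrals that are
quoted there. No result of \cite{WF} or \cite{CP} is assumed. Two constants in the arXiv version of \cite{WF} need
correcting; see Remarks \ref{R:factor} and \ref{R:log}.

\section{The GUE and the Gaussian weight with a jump}

\subsection{Orthogonal polynomials}
We need only the following textbook facts (\S\S2.2, 3.2 and 5.5 of \cite{Sz}). For real $s$ let
$p_n(\lambda)=p_n(\lambda;s)$ be the orthonormal polynomials for the positive weight $w$. They are obtained from the
moments by the Gram--Schmidt process, so their coefficients are continuous in $s$. They satisfy
\begin{equation}\label{three}
 \lambda p_n=a_{n+1}p_{n+1}+b_np_n+a_np_{n-1},\qquad a_0=0,\qquad a_n^2=\frac{D_{n+1}D_{n-1}}{D_n^2}\quad(n\geq1).
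\end{equation}
At $s=0$ they are the normalised Hermite polynomials, for which
\begin{equation}\label{Hermite}
 a_n^2\big|_{s=0}=\frac n2,\qquad p_{2l+1}(0;0)=0,\qquad p_{2l}(0;0)^2=\frac{\Gamma(l+\frac12)}{\pi\,\Gamma(l+1)} .
\end{equation}

\begin{proposition}[cf.\ \cite{CP}]\label{P:key}
For $n\geq0$ and real $s$,
\begin{equation}\label{key}
 a_{n+1}^2+a_n^2=n+\tfrac12-p_n(0;s)^4\sinh^2s .
\end{equation}
\end{proposition}

\begin{proof}
For a polynomial $f$, integration by parts on the two half-lines gives
\[
 \int_{-\infty}^{\infty}\lambda f w\,d\lambda=\frac12\int_{-\infty}^{\infty}f'w\,d\lambda+f(0)\sinh s .
\]
Take $f=p_n^2$ and then $f=\lambda p_n^2$. Both $p_n'$ and $\lambda p_n'-np_n$ have degree less than $n$, so they are
orthogonal to $p_n$, and we obtain
\[
 b_n=\int_{-\infty}^{\infty}\lambda p_n^2w\,d\lambda=p_n(0;s)^2\sinh s,\qquad
 \int_{-\infty}^{\infty}(\lambda p_n)^2w\,d\lambda=n+\tfrac12 .
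\]
By (\ref{three}) the last integral equals $a_{n+1}^2+b_n^2+a_n^2$.
\end{proof}

\subsection{Low $n$ values}
The first three moments of $w$ are $\sqrt\pi\cosh s$, $\sinh s$ and $\frac12\sqrt\pi\cosh s$. Hence
$Z_1=\cosh s$ and $Z_2=\cosh^2s-\frac2\pi\sinh^2s$, so that
\[
 \Delta_1=\frac14,\qquad \Delta_2=\frac12-\frac1\pi .
\]
Only $\Delta_1$ is needed below, and $\Delta_2$ serves as a check.

\section{Linear recurrences for the variance}

With $\psi=\Gamma'/\Gamma$ and $(a)_l=a(a+1)\cdots(a+l-1)$, we write
\[
 u(x):=\frac{\Gamma^2(x+\frac12)}{\Gamma^2(x+1)},\qquad
 \delta(x):=\psi(x+1)-\psi(x+\tfrac12),\qquad c_l:=\frac{(\frac12)_l}{l!} .
\]
Thus $u'=-2u\delta$, $u(l)=\pi c_l^2$ and $\sum_{l\geq0}c_lt^l=(1-t)^{-1/2}$.

\begin{proposition}\label{P:rec}
For $n\geq2$,
\begin{equation}\label{rec}
 n\Delta_{n+1}-(n+1)\Delta_n-(n-2)\Delta_{n-1}+(n-1)\Delta_{n-2}=
 \begin{cases} 0, & n\text{ even},\\ -u(l)/\pi^2, & n=2l+1 .\end{cases}
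\end{equation}
\end{proposition}

\begin{proof}
Put $r_n:=n\Delta_{n+1}-(n+1)\Delta_n$ for $n\geq0$, and $r_{-1}:=0$. By (\ref{Z})--(\ref{Hermite}), for $n\geq1$,
\[
 a_n^2=\frac n2\,\frac{Z_{n+1}Z_{n-1}}{Z_n^2}
 =\frac n2+n(\Delta_{n+1}-2\Delta_n+\Delta_{n-1})s^2+O(s^4)
 =\frac n2+(r_n-r_{n-1})s^2+O(s^4).
\]
The final expression is also valid for $n=0$, since $a_0=r_0=0$. The coefficient of $s^2$ in (\ref{key}) is therefore
\begin{equation}\label{r}
 r_{n+1}-r_{n-1}=-p_n(0;0)^4,\qquad n\geq0 .
\end{equation}
Now replace $n$ by $n-1$ and use (\ref{Hermite}).
\end{proof}

\begin{corollary}\label{C:parity}
Let $y_m:=\Delta_{2m+1}/(2m+1)$ for $m\geq0$. Then for $m\geq1$ we have $\Delta_{2m}/(2m)=y_m$ and
\begin{equation}\label{second}
 (2m+1)(2m+2)(y_{m+1}-y_m)-(2m-1)(2m)(y_m-y_{m-1})=-\frac{u(m)}{\pi^2} .
\end{equation}
\end{corollary}

\begin{proof}
Summing (\ref{r}) from $r_{-1}=r_0=0$ gives
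\begin{equation}\label{rsol}
 r_{2k}=0,\qquad r_{2k-1}=-\frac1{\pi^2}\sum_{l=0}^{k-1}u(l),\qquad k\geq0 .
\end{equation}
The first claim is $r_{2m}=0$. It implies $r_{2k+1}=(2k+1)(2k+2)(y_{k+1}-y_k)$ for $k\geq0$, so (\ref{second}) is
(\ref{r}) with $n=2m$.
\end{proof}

Dividing (\ref{second}) by $2m-1$ and by $2m+2$ gives the even and odd second order recurrences in the form printed
in \cite{WF}. In the even one, $\Delta_{2m-2}/(2m-2)$ is to be read as $y_0=\frac14$ when $m=1$.

\begin{proposition}\label{P:sum}
For $n\geq0$ and $m=\lfloor n/2\rfloor$,
\begin{align}
 \Delta_n&=\frac n4-\frac n{2\pi^2}\sum_{l=0}^{m-1}u(l)\,[\delta(l)-\delta(m)]\label{sum1}\\
 &=\frac n{2\pi^2}\Big\{\delta(m)\sum_{l=0}^{m-1}u(l)+\sum_{l=m}^{\infty}u(l)\delta(l)\Big\}.\label{sum2}
\end{align}
\end{proposition}

\begin{proof}
We may assume $n\geq1$. Since $\delta(k-1)-\delta(k)=1/(k(2k-1))$, (\ref{rsol}) gives
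\[
 \frac{\Delta_n}{n}-\frac14=\sum_{j=1}^{n-1}\frac{r_j}{j(j+1)}
 =-\frac1{2\pi^2}\sum_{0\leq l<k\leq m}u(l)\,[\delta(k-1)-\delta(k)] .
\]
The sum over $k$ telescopes, which proves (\ref{sum1}). For (\ref{sum2}) we need
$\sum_{l\geq0}u(l)\delta(l)=\pi^2/2$. Differentiating the beta integral
$\int_0^1t^{x-1/2}(1-t)^{-1/2}dt=\sqrt{\pi u(x)}$ at $x=l$, and summing positive terms, we find
\[
 \sum_{l=0}^{\infty}u(l)\delta(l)=-\sum_{l=0}^{\infty}c_l\int_0^1\frac{t^{l-1/2}\log t}{\sqrt{1-t}}\,dt
 =-\int_0^1\frac{t^{-1/2}\log t}{1-t}\,dt=\sum_{j=0}^{\infty}\frac1{(j+\frac12)^2}=\frac{\pi^2}2 .\qedhere
\]
\end{proof}

For example, (\ref{sum1}) returns $\Delta_2=\frac12-\frac1\pi$, $\Delta_4=1-\frac{29}{12\pi}$ and
$\Delta_6=\frac32-\frac{1249}{320\pi}$, which are the values computed from determinants in \cite{WF}.

\begin{remark}
The saving comes from not eliminating $p_n(0;s)$. The variable $g_n$ of \cite{WF} is $4a_n^2-2n$, and the closed
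equation used there is $g_n^4=(2n+g_n)^2(g_{n-1}+g_n)(g_n+g_{n+1})$. At order $s^4$ this says only that the product of
two consecutive left-hand sides of (\ref{rec}) vanishes. Equation (\ref{key}) evaluates each factor separately.
It is not closed, but the extra unknown $p_n(0;s)$ comes multiplied by $\sinh^2s$, so only its Hermite value is needed.
\end{remark}

\section{Integral Representations}\label{S:int}

The remaining formulae are rewritings of (\ref{sum2}). From now on $n\geq0$ and $m=\lfloor n/2\rfloor$.
The complete elliptic integral of the first kind has the expansion
\begin{equation}\label{K}
 {\rm K}(\sqrt{1-t})=\frac\pi2\sum_{k=0}^{\infty}c_k^2(1-t)^k,\qquad 0<t\leq1 .
\end{equation}
As $c_k^2=O(1/k)$, it grows only logarithmically when $t\to0$. Hence
\begin{equation}\label{J}
 J_x:=\int_0^1t^{-1/2}\,\frac{1-t^x}{1-t}\,{\rm K}(\sqrt{1-t})\,dt
\end{equation}
is analytic for $\Re x>-\frac12$, and its derivative $J'_x$ in $x$ may be taken under the integral sign. The terms of
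(\ref{K}) are nonnegative, so dominated convergence justifies the termwise integrations below.

\begin{proposition}\label{P:beta}
We have
\begin{equation}\label{DJ}
 \Delta_n=\frac n{\pi^3}\,\delta(m)J_m+\frac n{2\pi^3}J'_m
 =\frac n{2\pi^3}\int_0^1\frac{{\rm K}(\sqrt{1-t})}{\sqrt t\,(1-t)}\big\{2\delta(m)(1-t^m)-t^m\log t\big\}\,dt .
\end{equation}
\end{proposition}

\begin{proof}
We use the beta integral $\int_0^1t^{x-1/2}(1-t)^kdt=k!/(x+\frac12)_{k+1}$ and Gauss's sum
\[
 {}_2F_1(a,b;c;1)=\frac{\Gamma(c)\Gamma(c-a-b)}{\Gamma(c-a)\Gamma(c-b)},\qquad \Re(c-a-b)>0
\]
(15.4.20 of \cite{DLMF}). Together with (\ref{K}) they give, for $x>-\frac12$,
\[
 \int_0^1t^{x-1/2}\,{\rm K}(\sqrt{1-t})\,dt=\frac{\pi}{2x+1}\,{}_2F_1(\tfrac12,\tfrac12;x+\tfrac32;1)=\frac\pi2u(x).
\]
Expanding $1/(1-t)$ as a geometric series, and using this formula and its derivative in $x$, we obtain
\begin{equation}\label{Jsum}
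 J_m=\frac\pi2\sum_{l=0}^{m-1}u(l),\qquad J'_m=-\frac\pi2\sum_{l=m}^{\infty}u'(l)=\pi\sum_{l=m}^{\infty}u(l)\delta(l).
\end{equation}
Thus (\ref{DJ}) is (\ref{sum2}).
\end{proof}

The next two representations are not used later. We include them so as to cover all those of \cite{WF}.

\begin{proposition}\label{P:MB}
For $0<\sigma<\frac12$,
\begin{align*}
 \Delta_n&=\frac n{4\pi^2}\int_{\sigma-i\infty}^{\sigma+i\infty}\frac{dz}{2\pi i}
 \big\{2\delta(m)u(-z)[\psi(m+z)-\psi(z)]+u(m-z)\psi'(z)\big\}\\
 &=\frac n{2\pi^2}\int_{\sigma-i\infty}^{\sigma+i\infty}\frac{dz}{2\pi i}\,
 u(-z)\big\{\delta(m)[\psi(m+z)-\psi(z)]-\delta(-z)\psi(m+z)\big\}.
\end{align*}
\end{proposition}

\begin{proof}
In $\Re z\leq\sigma$ the functions $u(-z)$, $u(m-z)$ and $\delta(-z)$ are analytic, and are $O(1/|z|)$ at infinity.
Close the contours to the left along $|z|=N+\frac12$, with $N$ a large integer. On these arcs
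$\psi(m+z)-\psi(z)=\sum_{l=0}^{m-1}(z+l)^{-1}=O(1/N)$, while the reflection formula gives $\psi(m+z)=O(\log N)$ and
$\psi'(z)=O(N^{-1}+e^{-2\pi|\Im z|})$. So the arcs contribute $O(N^{-1}\log N)$. The only poles are at $z=-l$,
$l=0,1,2,\dots$, where $\psi$ has principal part $-(z+l)^{-1}$. The sums of the residues of
\[
 u(-z)[\psi(m+z)-\psi(z)],\qquad u(m-z)\psi'(z),\qquad -u(-z)\delta(-z)\psi(m+z)
\]
are therefore $\sum_{l<m}u(l)$, $2\sum_{l\geq m}u(l)\delta(l)$ and $\sum_{l\geq m}u(l)\delta(l)$ respectively.
Both formulae reduce to (\ref{sum2}).
\end{proof}

\begin{proposition}\label{P:hyp}
For integers $m\geq0$,
\begin{equation}\label{hyp}
 J_m=\pi\int_0^{\infty}\frac{dy}{\sinh y}\Big\{1-c_m\sech^{2m}y\;{}_2F_1(\tfrac12,m;m+1;\sech^2y)\Big\}.
\end{equation}
\end{proposition}

\begin{proof}
Both sides vanish for $m=0$. For $m\geq1$ and $0\leq z<1$,
\[
 1-c_mz^m\,{}_2F_1(\tfrac12,m;m+1;z)=\sqrt{1-z}\,\sum_{l=0}^{m-1}c_lz^l ,
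\]
because both sides equal $1$ at $z=0$ and have derivative $-mc_mz^{m-1}(1-z)^{-1/2}$. (On the right the derivative
telescopes, by $(l+\frac12)c_l=(l+1)c_{l+1}$.) So the integrand of (\ref{hyp}) is $\sum_{l<m}c_l\sech^{2l+1}y$.
Wallis's integral $\int_0^\infty\sech^{2l+1}y\,dy=\frac\pi2c_l$ and (\ref{Jsum}) complete the proof.
\end{proof}

\begin{remark}\label{R:factor}
The arXiv version of \cite{WF} has the prefactor $2\pi$ in (\ref{hyp}). The case $m=1$ confirms that it should be
$\pi$: the integral is $\pi/2$, and $J_1=\pi^2/2$.
\end{remark}

\section{Hypergeometric evaluation and asymptotics as $n\to\infty$}\label{S:asy}

\begin{proposition}\label{P:4F3}
The variance is given by (\ref{DJ}), where for $\Re x>-\frac12$
\begin{equation}\label{4F3}
 J_x=\frac\pi2\big[\psi(x+\tfrac12)-\psi(\tfrac12)+\log4\big]
 -\frac{\pi}{4(2x+1)}\,{}_4F_3(1,1,\tfrac32,\tfrac32;2,2,x+\tfrac32;1).
\end{equation}
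\end{proposition}

\begin{proof}
Insert (\ref{K}) into (\ref{J}). The term $k=0$ is the standard integral for a difference of two values of $\psi$,
and each other term is a difference of two beta integrals. This gives
\begin{equation}\label{fact}
 \frac2\pi J_x=\psi(x+\tfrac12)-\psi(\tfrac12)+\sum_{k=1}^{\infty}\frac{c_k}k
 -\sum_{k=1}^{\infty}\frac{c_k}k\,\frac{(\frac12)_k}{(x+\frac12)_k}.
\end{equation}
The first sum is $\int_0^1[(1-t)^{-1/2}-1]\,dt/t=\log4$. With $k=j+1$, the general term of the second is
\[
 \frac1{2(2x+1)}\,\frac{(1)_j^2\,(\frac32)_j^2}{(2)_j^2\,(x+\frac32)_j\,j!}.\qedhere
\]
\end{proof}

\begin{remark}
By (\ref{Jsum}), $2J_m/\pi^2=\sum_{l<m}c_l^2$ is the Landau constant $G_{m-1}$. Watson \cite{Wa} found the asymptotics
of these constants from an integral involving ${\rm K}$, and for positive integers $x$ the expansion (\ref{fact}) is due to
Cvijovi\'c and Klinowski \cite{CK}. See the introduction of \cite{Pa} for this history.
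\end{remark}

\begin{corollary}
Let $L=\log16m+\gamma$, where $\gamma$ is Euler's constant. As $m\to\infty$,
\begin{multline}\label{asy}
 2\pi^2\Delta_{2m}=L+1-\frac L{4m}+\frac7{192m^2}+\frac{24L-41}{768m^3}-\frac{219}{40960m^4}\\
 -\frac{2560L-6247}{163840m^5}+\frac{19129}{8257536m^6}+O(m^{-7}\log m),
\end{multline}
and the expansion of $2\pi^2\Delta_{2m+1}$ is obtained on multiplying by $1+\frac1{2m}$.
\end{corollary}

\begin{proof}
For $\Re x\geq0$ the modulus of $(\frac12)_k/(x+\frac12)_k$ is nonincreasing in $k$. Since $\sum c_k/k$ converges, the
terms $k\geq7$ of the last sum in (\ref{fact}) contribute $O(|x|^{-7})$ as $x\to\infty$ in this half-plane. Expand the first six
terms in powers of $1/x$, and use Stirling's series for $\psi$ (5.11.2 of \cite{DLMF}) with
$\psi(\frac12)=-\gamma-\log4$. The result is
\begin{align*}
 \frac2\pi J_x&=\log16x+\gamma-\frac1{4x}+\frac5{192x^2}+\frac3{128x^3}-\frac{341}{122880x^4}
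 -\frac{75}{8192x^5}+\frac{7615}{8257536x^6}+O(|x|^{-7}),\\
 2x\,\delta(x)&=1-\frac1{4x}+\frac1{32x^3}-\frac1{64x^5}+O(|x|^{-7}).
\end{align*}
By Cauchy's estimate the first expansion may be differentiated on the positive real axis. Substituting into
(\ref{DJ}), in the form $2\pi^2\Delta_{2m}=2m\delta(m)\cdot\frac2\pi J_m+m\cdot\frac2\pi J'_m$, gives (\ref{asy}).
The odd case follows from Corollary \ref{C:parity}.
\end{proof}

\begin{remark}\label{R:log}
These are the expansions in the arXiv version of \cite{WF}, except that $\log8m$ is printed there in place of
$\log16m$. The leading term of (\ref{asy}) gives $\Delta_n=(\log8n+\gamma+1)/(2\pi^2)+o(1)$, in agreement with \cite{MNSV}.
\end{remark}

\end{document}
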